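\documentclass{amsart}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Mean}{\mathop{\mathsf M}\nolimits}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Riesz bases of characters on $p$-adic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the existence problem for Riesz bases of characters in
$L^2(\Omega)$, $\Omega\subset\bQ_p$. It is solved for the bounded sets of
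finite perimeter, which are the $p$-adic counterparts of finite unions of
intervals and include all bounded semialgebraic sets. Such a set has a Riesz
basis if and only if the germs of its indicator function at the boundary points
add up to a constant. This condition is necessary for any set with finite
boundary, also in $\bQ_p^d$ and for Walsh functions.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A Riesz basis of exponentials in $L^2(\Omega)$ is the same thing as a stable
and non-redundant sampling set for the functions with spectrum in $\Omega$.
Which sets $\Omega\subset\bR$ have such a basis is an old question. Unions of
intervals of commensurable lengths were treated by L.~Bezuglaya and
V.~Katsnelson~\cite{BK}, and unions of two intervals by K.~Seip~\cite{Se}.
In 2015 G.~Kozma and S.~Nitzan~\cite{KN} proved that {\em every} finite union
of intervals has a Riesz basis of exponentials. The first set without one, a
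countable union of intervals, was found by G.~Kozma, S.~Nitzan and
A.~Olevskii~\cite{KNO}. Another source of Riesz bases is multiple tiling by a
lattice (see \cite{GL}, \cite{Ko}, and \cite{AAC} for locally compact abelian
groups).

Over the field $\bQ_p$ the orthogonal case is fully understood. A.~Fan, S.~Fan,
L.~Liao and R.~Shi~\cite{FFLS} showed that a set has an orthogonal basis of
characters if and only if it tiles by translations, and that it is then compact
and open up to a null set. For Riesz bases much less is known. On a compact open
set the question reduces to a finite cyclic group, where a basis always exists.
The conditioning of bases in finite groups was studied by S.~Ferguson,
A.~Mayeli and N.~Sothanaphan~\cite{FMS}. The multi-tiling theorems do not apply
to $\bQ_p$, because it contains no lattice. We have found no existence criterion
in the literature that goes beyond compact open sets. In particular, the
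$p$-adic version of the problem solved in~\cite{KN} appears to have remained
open.

This version is stated as follows. Up to null sets, the finite unions of
intervals are the bounded sets which split only a bounded number of dyadic
intervals of each length. They are also the bounded semialgebraic subsets of
$\bR$. We say that $\Omega\subset\bQ_p$ has {\em finite perimeter} if it splits
only a bounded number of discs of each radius. All bounded semialgebraic subsets
of $\bQ_p$ have this property. Which sets of finite perimeter have a Riesz basis
of characters?

We give a complete answer (Theorem~\ref{t3}), and it differs from the real one.
Such a set has finitely many boundary points $t_1,\dots,t_b$, and a Riesz basis
exists if and only if
\begin{equation}
\label{1}
\sum_{j=1}^b\one_\Omega(t_j+y)=\mathrm{const}
\quad\text{for almost all sufficiently small } y .
\end{equation}
Thus the set of squares in $\bZ_p$ has no Riesz basis of characters, while many
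sets that are not compact and open do have one. The necessity of~(\ref{1}) is
proved for all sets with finite boundary in a wide class of groups
(Theorem~\ref{t1}). One consequence is that an interval $[0,\theta]$ has a Riesz
basis of Walsh functions only if $\theta$ is a dyadic rational.

Two of the ideas used below are known. Translating a function across the
boundary, in order to contradict the lower Riesz bound, is the mechanism of the
counterexample in~\cite{KNO}. Inverting a multiple tiling point by point is the
method of~\cite{GL}, \cite{Ko}. We also interpolate at $p$-power roots of unity
by trigonometric polynomials with consecutive frequencies. This Vandermonde
device occurs in~\cite{BK} and, for $p$-adic refinement masks, in~\cite{AES}.
The main new step is Lemma~\ref{l3}. It shows that a function with spectrum in
the frequency set can be concentrated, as far as $\Omega$ can see, at the
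boundary points alone.

We use the following notation (see~\cite{VVZ} for the basic facts). The ring of
$p$-adic integers is $\bZ_p$. The characters of $\bQ_p$ are
$\chi_\lambda(x)=e^{2\pi i\{\lambda x\}_p}$, $\lambda\in\bQ_p$, where
$\{\cdot\}_p$ is the fractional part. The Haar measure of a set $U$ is $|U|$, its
indicator function is $\one_U$, and $\|f\|_U^2=\int_U|f|^2$. All sets are
measurable, and $\Omega$ always has positive measure. We say that $\Omega$
{\em has a Riesz basis} if the restrictions of some family of characters form a
Riesz basis of $L^2(\Omega)$. The norm of a polynomial is the Euclidean norm of
its coefficient vector.

\section{Boundary points and Riesz bases}
\label{s2}

Let $G$ be a compact abelian group, $|G|=1$, with open subgroups
$$
G=G_0\supset G_1\supset G_2\supset\cdots,\qquad \bigcap_m G_m=\{0\}.
$$
The cosets of $G_m$ are called {\em discs of level} $m$, and their number is
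$N_m$. Let $\Gamma$ be the dual group, with characters written as $\chi_\lambda$,
$\lambda\in\Gamma$. Let $H_m\subset\Gamma$ be the annihilator of $G_m$. The groups
$H_m$ are finite and increase to $\Gamma$.

The main example is $G=\bZ_p$, $G_m=p^m\bZ_p$, $\Gamma=\bQ_p/\bZ_p$. A dilation
maps any bounded subset of $\bQ_p$ into $\bZ_p$ and preserves all the properties
considered below. Hence it suffices to study subsets of $\bZ_p$, and similarly
for $\bQ_p^d$.

Let $\Omega\subset G$. A disc $D$ is {\em full} if $|D\setminus\Omega|=0$,
{\em empty} if $|D\cap\Omega|=0$, and {\em mixed} otherwise. Denote by $F_m$,
$Z_m$, $B_m$ the unions of the full, empty and mixed discs of level $m$. The sets
$F_m$ and $Z_m$ increase with $m$, and the sets $B_m$ decrease.

\begin{definition}
\label{d1}
The {\em boundary} of $\Omega$ is $\partial\Omega=\bigcap_mB_m$. The set $\Omega$
has {\em finite perimeter} if the number of mixed discs of level $m$ is bounded
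in $m$. It is {\em balanced} if $\partial\Omega=\{t_1,\dots,t_b\}$ is finite,
$b\ge0$, and~(\ref{1}) holds.
\end{definition}

By compactness, any neighbourhood of $\partial\Omega$ contains $B_m$ for all
large $m$. A set of finite perimeter has finite boundary. A set with exactly one
boundary point is never balanced.

A subset of $\bQ_p$ is {\em semialgebraic} if it is a finite Boolean combination
of sets of the form $\{x: f(x)=0\}$ and $\{x: f(x)\in(\bQ_p^*)^n\}$, where
$f\in\bQ_p[x]$ and $(\bQ_p^*)^n$ is the group of non-zero $n$-th powers. By
Macintyre's theorem~\cite{Ma}, these are exactly the subsets definable in the
field $\bQ_p$.

\begin{proposition}
\label{p1}
Every semialgebraic subset of $\bZ_p$ has finite perimeter.
\end{proposition}

\begin{proof}
A disc that is mixed for a Boolean combination is mixed for one of its members,
and finite sets are null. So it is enough to consider the set
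$\{x: f(x)\in(\bQ_p^*)^n\}$ with $f\ne0$. By Hensel's lemma,
$1+p^L\bZ_p\subset(\bQ_p^*)^n$ for some $L\ge1$.

Suppose that a disc $D$ of radius $p^{-m}$ lies at distance at least $p^{L-m}$
from every root of $f$ in the algebraic closure of $\bQ_p$. Factoring $f$, we get
$f(x')/f(x)\in1+p^L\bZ_p$ for all $x,x'\in D$. Hence $D$ is not mixed. Each root
is at distance less than $p^{L-m}$ from at most $p^L$ discs of radius $p^{-m}$.
Therefore at most $p^L\deg f$ of these discs are mixed.
\end{proof}

For $\Lambda\subset\Gamma$, let $V$ be the closed span of
$\{\chi_\lambda:\lambda\in\Lambda\}$ in $L^2(G)$. The spaces $V$ and $V^\perp$ are
translation invariant. The characters $\chi_\lambda$, $\lambda\in\Lambda$, form a
Riesz basis of $L^2(\Omega)$ if and only if the restriction map
$V\to L^2(\Omega)$ is an isomorphism.

\begin{lemma}
\label{l1}
If the restriction map $V\to L^2(\Omega)$ is an isomorphism, then there is
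$A\in(0,1]$ such that
\begin{equation}
\label{2}
\|f\|_\Omega^2\ge A\|f\|^2\quad(f\in V),\qquad
\|g\|_{G\setminus\Omega}^2\ge A\|g\|^2\quad(g\in V^\perp).
\end{equation}
\end{lemma}

\begin{proof}
Choose $A$ satisfying the first inequality. The adjoint of the restriction map is
the orthogonal projection $\pi$ onto $V$, applied to $L^2(\Omega)$. The adjoint of
an isomorphism has the same lower bound, so $\|\pi h\|^2\ge A\|h\|^2$ for
$h\in L^2(\Omega)$. Let $g\in V^\perp$ and $h=\one_\Omega g$. Then
$$
\|h\|^2=\langle h,g\rangle=\langle h-\pi h,g\rangle\le\sqrt{1-A}\,\|h\|\,\|g\|.
$$
Thus $\|g\|_\Omega^2\le(1-A)\|g\|^2$, which is the second inequality.
\end{proof}

\section{Cancellation at the boundary}
\label{s3}

In this section $G$ is any group of the kind described above, and $\Omega$ and
$\Lambda$ are fixed.

For a coset $\alpha\in\Gamma/H_m$, let $E_\alpha$ be the span of the characters
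$\chi_\lambda$, $\lambda\in\alpha$. It consists of all functions such that
$f(x+y)=\chi_\lambda(y)f(x)$ for $y\in G_m$, where $\lambda\in\alpha$. So
$\dim E_\alpha=N_m$, and $E_\alpha$ is invariant under multiplication by the
indicator function of any union of discs of level $m$. The spaces $V\cap E_\alpha$
and $V^\perp\cap E_\alpha$ are orthogonal complements in $E_\alpha$. If $M\ge m$
and $\beta\in\Gamma/H_M$, then $E_\beta$ is the orthogonal sum of the $N_M/N_m$
spaces $E_\alpha$ with $\alpha\subset\beta$.

Let $\delta_{\alpha,x}$ be the element of $E_\alpha$ which is supported on $x+G_m$
and equals $N_m^{1/2}$ at $x$. It has norm $1$, and
$\langle f,\delta_{\alpha,x}\rangle=N_m^{-1/2}f(x)$ for $f\in E_\alpha$. This
reproducing property gives
\begin{equation}
\label{3}
\delta_{\beta,x}=\Big(\frac{N_m}{N_M}\Big)^{1/2}
\sum_{\alpha\subset\beta}\delta_{\alpha,x}.
\end{equation}
For $\alpha\in\Gamma/H_m$ put
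$$
W_\alpha=\{f\in V\cap E_\alpha: f=0\text{ on }F_m\},\qquad
W'_\alpha=\{g\in V^\perp\cap E_\alpha: g=0\text{ on }Z_m\},
$$
and let $\Pi_\alpha$, $\Pi'_\alpha$ be the orthogonal projections onto these
spaces. Replacing the pair $(\Omega,V)$ by $(G\setminus\Omega,V^\perp)$
interchanges $F_m$ with $Z_m$ and $W_\alpha$ with $W'_\alpha$. It does not change
$B_m$ or~(\ref{2}).

\begin{lemma}
\label{l2}
Assume~{\rm(\ref{2})}. If $\alpha\in\Gamma/H_m$ and $h\in E_\alpha$ is supported
on $B_m$, then
$$
\|\Pi_\alpha h\|^2+\|\Pi'_\alpha h\|^2\ge A\|h\|^2.
$$
\end{lemma}

\begin{proof}
By~(\ref{2}), $\|f\|^2_{B_m}\ge A\|f\|^2$ for $f\in W_\alpha$ and for
$f\in W'_\alpha$. Hence multiplication by $\one_{B_m}$ maps $W_\alpha$ and
$W'_\alpha$ injectively onto some spaces $K$ and $K'$. If $f\in W_\alpha$ and
$g\in W'_\alpha$, then $f\perp g$ and $f\overline g$ vanishes outside $B_m$. So
$K\perp K'$.

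Let $d=\dim(V\cap E_\alpha)$. Vanishing on a disc of level $m$ is one linear
condition in $E_\alpha$. Therefore
$$
\dim K+\dim K'\ge(d-N_m|F_m|)+(N_m-d-N_m|Z_m|)=N_m|B_m|.
$$
It follows that $K\oplus K'$ contains every element of $E_\alpha$ supported on
$B_m$. Write $h=\one_{B_m}f+\one_{B_m}g$ with $f\in W_\alpha$, $g\in W'_\alpha$.
Then
$$
\|\Pi_\alpha h\|\,\|f\|\ge|\langle h,f\rangle|=\|f\|_{B_m}^2
\ge\sqrt A\,\|f\|_{B_m}\|f\|.
$$
Thus $\|\Pi_\alpha h\|^2\ge A\|f\|^2_{B_m}$, and in the same way
$\|\Pi'_\alpha h\|^2\ge A\|g\|^2_{B_m}$. Adding these inequalities completes the
proof.
\end{proof}

Fix a translation invariant mean on the bounded functions on $\Gamma$; it exists
because $\Gamma$ is abelian. A bounded function $u$ on $\Gamma/H_m$ is also a
function on $\Gamma$, and we denote its mean by $\Mean_\alpha u(\alpha)$. By
invariance, for $M\ge m$ and $\beta$ running over $\Gamma/H_M$,
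\begin{equation}
\label{4}
\Mean_\beta\Big(\frac{N_m}{N_M}\sum_{\alpha\subset\beta}u(\alpha)\Big)
=\Mean_\alpha u(\alpha).
\end{equation}

\begin{lemma}
\label{l3}
Let $T=\partial\Omega$ be finite and $t\in G$. For $M\ge m$ put
$D_{m,M}=G\setminus\big(Z_m\cup(T+G_M)\big)$. Then
$$
\lim_{m\to\infty}\ \sup_{M\ge m}\
\Mean_\beta\|\Pi_\beta\delta_{\beta,t}\|^2_{D_{m,M}}=0,
$$
where $\beta$ runs over $\Gamma/H_M$.
\end{lemma}

\begin{proof}
Put $\varphi_\alpha=\Pi_\alpha\delta_{\alpha,t}$ and
$$
\mu_m(U)=\Mean_\alpha\|\varphi_\alpha\|_U^2,\qquad \alpha\in\Gamma/H_m .
$$
The set function $\mu_m$ is non-negative and finitely additive,
$\mu_m(G)\le1$, and $\mu_m(F_m)=0$.

First we compare different levels. Let $M\ge m$, $\beta\in\Gamma/H_M$, and
$$
\psi_\beta=\Big(\frac{N_m}{N_M}\Big)^{1/2}\sum_{\alpha\subset\beta}\varphi_\alpha.
$$
By~(\ref{3}), $\psi_\beta$ is the orthogonal projection of $\delta_{\beta,t}$ onto
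$\bigoplus_{\alpha\subset\beta}W_\alpha$. This sum consists of all
$f\in V\cap E_\beta$ that vanish on $F_m$, because multiplication by $\one_{F_m}$
preserves each $E_\alpha$. Since $F_m\subset F_M$, it contains $W_\beta$. Hence
$\varphi_\beta=\Pi_\beta\psi_\beta$ and
\begin{equation}
\label{5}
\|\psi_\beta-\varphi_\beta\|^2=\|\psi_\beta\|^2-\|\varphi_\beta\|^2 .
\end{equation}
If $U$ is a union of discs of level $m$, the functions $\one_U\varphi_\alpha$ are
mutually orthogonal, and~(\ref{4}) gives
$\Mean_\beta\|\psi_\beta\|_U^2=\mu_m(U)$. Taking $U=G$ and using~(\ref{5}), we
obtain
$$
\Mean_\beta\|\psi_\beta-\varphi_\beta\|^2=\mu_m(G)-\mu_M(G).
$$
So $\mu_m(G)$ decreases to a limit $r$. Set
$\varepsilon_m=2(\mu_m(G)-r)^{1/2}$, so that $\varepsilon_m\to0$. The functions
$\psi_\beta$ and $\varphi_\beta$ have norm at most $1$, whence
$\big|\|\psi_\beta\|_U^2-\|\varphi_\beta\|_U^2\big|\le2\|\psi_\beta-\varphi_\beta\|$.
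By the Cauchy--Schwarz inequality for the mean,
\begin{equation}
\label{6}
|\mu_M(U)-\mu_m(U)|\le\varepsilon_m
\end{equation}
for all $M\ge m$ and all unions $U$ of discs of level $m$.

Next put $z_m=\mu_m(Z_m)$. By~(\ref{6}),
$z_M\ge\mu_M(Z_m)\ge z_m-\varepsilon_m$ for $M\ge m$. Therefore
$\liminf z_m\ge\limsup z_m$, and the sequence $z_m$ converges. Consequently,
\begin{equation}
\label{7}
\mu_M(Z_M\setminus Z_m)\le\eta_m,\qquad
\eta_m:=\varepsilon_m+\sup_{L\ge m}|z_L-z_m|\to0 .
\end{equation}

Finally, consider $U_M=B_M\setminus(T+G_M)$, which is a union of discs of level
$M$. Choose $L\ge M$ such that $B_L\subset T+G_M$. Then
$U_M\subset F_L\cup(Z_L\setminus Z_M)$, and~(\ref{6}), (\ref{7}) yield
$$
\mu_M(U_M)\le\mu_L(U_M)+\varepsilon_M\le\eta_M+\varepsilon_M .
$$
Since $D_{m,M}\subset F_M\cup(Z_M\setminus Z_m)\cup U_M$, we conclude that
$\mu_M(D_{m,M})\le\eta_m+\eta_M+\varepsilon_M$. This tends to zero as
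$m\to\infty$, uniformly in $M\ge m$.
\end{proof}

\begin{theorem}
\label{t1}
If $\Omega\subset G$ has finite boundary and has a Riesz basis, then $\Omega$ is
balanced.
\end{theorem}

\begin{proof}
Let $T=\partial\Omega=\{t_1,\dots,t_b\}$. We may assume that $b\ge1$. Let $V$ be
spanned by the characters of the basis, and let $A$ be given by Lemma~\ref{l1}.
Put $D'_{m,M}=G\setminus\big(F_m\cup(T+G_M)\big)$.

We apply Lemma~\ref{l3} at each point $t_j$, both to $(\Omega,V)$ and to
$(G\setminus\Omega,V^\perp)$. This gives a level $m$ such that the $t_j$ are
distinct modulo $G_m$ and, for every $M\ge m$, some $\beta\in\Gamma/H_M$ satisfies
\begin{equation}
\label{8}
\sum_{j=1}^b\Big(\|\Pi_\beta\delta_{\beta,t_j}\|^2_{D_{m,M}}
+\|\Pi'_\beta\delta_{\beta,t_j}\|^2_{D'_{m,M}}\Big)<\frac{A^2}2 .
\end{equation}

If $y\in G_m\setminus\{0\}$, then $t_j+y\notin T$. So every sufficiently small
disc containing $t_j+y$ is full, or every such disc is empty. Let $I(y)$ be the
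set of those $j$ for which they are full. The sum in~(\ref{1}) equals
$\sharp\,I(y)$ for almost all $y\in G_m$. Thus we have to prove that
$\sharp\,I(y)=\sharp\,I(y')$ for any $y,y'\in G_m\setminus\{0\}$.

Choose $M\ge m$ such that none of the discs $t_j+y+G_M$, $t_j+y'+G_M$ is mixed,
and take $\beta$ satisfying~(\ref{8}). For $u\in\bC^b$ put
$h_u=\sum_ju_j\delta_{\beta,t_j}$. This function is supported on $B_M$, and
$\|h_u\|=|u|$. Define non-negative matrices $R$ and $R'$ by
$$
(Ru)_j=\langle\Pi_\beta h_u,\delta_{\beta,t_j}\rangle,\qquad
(R'u)_j=\langle\Pi'_\beta h_u,\delta_{\beta,t_j}\rangle .
$$
Then $\langle Ru,u\rangle=\|\Pi_\beta h_u\|^2$, and similarly for $R'$. By
Lemma~\ref{l2}, $\langle(R+R')u,u\rangle\ge A|u|^2$. Let $k$ and $k'$ be the
numbers of eigenvalues of $R$ and $R'$ that are at least $A/2$. The spectral
subspaces of $R$ and $R'$ belonging to the remaining eigenvalues have trivial
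intersection. Hence
\begin{equation}
\label{9}
k+k'\ge b .
\end{equation}

We claim that $k\le\sharp\,I(y)$. Suppose not. Then the $k$-dimensional spectral
subspace of $R$ belonging to the eigenvalues at least $A/2$ contains a unit vector
$u$ such that $(Ru)_j=0$ for all $j\in I(y)$. The function $f=\Pi_\beta h_u$ lies
in $V$ and has the following properties:
\begin{itemize}
\item[(a)] $\|f\|^2=\langle Ru,u\rangle\ge A/2$;
\item[(b)] $f=0$ on $t_j+G_M$ for $j\in I(y)$, because $f\in E_\beta$ and
$f(t_j)=0$;
\item[(c)] $\|f\|^2_{D_{m,M}}<A^2/2$, by~(\ref{8}) and the Cauchy--Schwarz
inequality.
\end{itemize}
Consider $f(\cdot-y)\in V$. The set $Z_m+y=Z_m$ meets $\Omega$ in a null set, and
so do the discs $t_j+y+G_M$ with $j\notin I(y)$. By~(b), $f(\cdot-y)$ vanishes on
the remaining discs $t_j+y+G_M$. Therefore
$$
\|f(\cdot-y)\|^2_\Omega\le\|f\|^2_{D_{m,M}}<\frac{A^2}2\le A\|f(\cdot-y)\|^2,
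$$
which contradicts~(\ref{2}). The claim follows.

The same argument for $(G\setminus\Omega,V^\perp)$ gives
$k'\le b-\sharp\,I(y)$. Together with~(\ref{9}), these inequalities imply
$\sharp\,I(y)=k$. The matrices $R$ and $R'$ serve $y'$ as well, so
$\sharp\,I(y')=k$.
\end{proof}

\begin{corollary}
\label{c1}
A bounded subset of $\bQ_p^d$ with exactly one boundary point has no Riesz basis.
In particular, the set $\{(x_1,x_2)\in\bQ_p^2:|x_1|_p\le|x_2|_p\le1\}$ has none.
\end{corollary}

This is immediate from Theorem~\ref{t1}; in the example the only boundary point is
the origin.

\begin{corollary}
\label{c2}
Let $0<\theta\le1$. The space $L^2[0,\theta]$ has a Riesz basis consisting of
Walsh functions if and only if $\theta$ is a dyadic rational.
\end{corollary}

\begin{proof}
Binary expansion identifies $[0,1]$ with the product $G$ of countably many groups
of order $2$. The dyadic intervals become the discs, and the Walsh functions become
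the characters. If $\theta$ is not a dyadic rational, then exactly one disc of each
level is mixed, and Theorem~\ref{t1} applies.

Otherwise $[0,\theta]$ is a union of $\nu$ discs of some level $m$. Choose
$\Lambda_0\subset H_m$ with $\nu$ elements such that the matrix of values of
$\chi_\lambda$, $\lambda\in\Lambda_0$, on these discs is invertible. Let $\cA$ be a
set of representatives for $\Gamma/H_m$. The characters $\chi_a$, $a\in\cA$, form
an orthogonal basis on each disc of level $m$. Hence $\Lambda=\cA+\Lambda_0$ gives
a Riesz basis.
\end{proof}

\section{Construction of Riesz bases}
\label{s4}

From now on $G=\bZ_p$. The group $H_m=p^{-m}\bZ_p/\bZ_p$ is cyclic of order $p^m$.
If $\gamma$ is a generator of $H_m$, then $\chi_\gamma$ is constant on each disc of
level $m$ and takes different values on different discs. We shall choose $\gamma$
so that these values form tight, well separated clusters on the mixed discs.

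\begin{lemma}
\label{l4}
Let $t_1,\dots,t_b\in\bZ_p$ be distinct. There are distinct real numbers
$s_1,\dots,s_b$ with the following property. For every $\varepsilon>0$, all
sufficiently large $m$, and all $\lambda\in\Gamma$, $\theta\in\bR$, there exists
$\eta\in H_m$ such that
$$
|\chi_{\lambda+\eta}(t_j)-e^{i\theta s_j}|\le\varepsilon,\qquad j=1,\dots,b.
$$
The required size of $m$ does not depend on $\lambda$ and $\theta$.
\end{lemma}

\begin{proof}
Let $\tau(\lambda)=(\chi_\lambda(t_j))_{j=1}^b$, and let $\bT$ be the closure of
$\tau(\Gamma)$ in the $b$-dimensional torus. The annihilator of $\bT$ is
$\cL=\{n\in\bZ^b:\sum_jn_jt_j=0\}$. As $\bZ_p$ is torsion-free, every integer
vector in the real span of $\cL$ belongs to $\cL$. Since the $t_j$ are distinct,
this span contains no difference of two coordinate vectors. Hence there is a vector
$s\in\bR^b$ that is orthogonal to $\cL$ and has distinct coordinates. Then
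$(e^{i\theta s_j})_{j=1}^b\in\bT$ for all $\theta$.

The sets $\tau(H_m)$ increase, and their union is dense in the compact group
$\bT$. So for large $m$ they are $\varepsilon$-dense in $\bT$ with respect to the
maximum norm. It remains to choose $\tau(\eta)$ close to
$\tau(\lambda)^{-1}(e^{i\theta s_j})_{j=1}^b$.
\end{proof}

\begin{lemma}
\label{l5}
Let $Y\subset\bZ_p$ consist of at most $C$ points which are distinct modulo $p^m$.
Then $H_m$ has a generator $\gamma$ such that
$|\chi_\gamma(y)-\chi_\gamma(y')|\ge C^{-2}$ for all distinct $y,y'\in Y$.
\end{lemma}

\begin{proof}
Choose the generator $\gamma$ uniformly at random. For $y\ne y'$ the number
$\chi_\gamma(y-y')$ is uniformly distributed over the primitive roots of unity of
some order $p^r$, $r\ge1$. There are at least $p^r/2$ such roots. We have
$|e^{2\pi ix}-1|\ge4|x|$ for $|x|\le1/2$, so at most $C^{-2}p^r/2$ of them lie
within $C^{-2}$ of $1$. Thus each pair fails with probability at most $C^{-2}$.
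There are fewer than $C^2$ pairs.
\end{proof}

\begin{lemma}
\label{l6}
Let $z_1,\dots,z_n$, $1\le n\le C$, be points of the unit circle with mutual
distances at least $C^{-2}$. Let $k\ge1$ and $0<\delta\le1$. For a polynomial $P$
of degree less than $kn$, let $h_l(\sigma)$ be the Taylor polynomial of degree less
than $k$ of $P(z_l(1+\delta\sigma))$ at $\sigma=0$. Then
$P\mapsto(h_1,\dots,h_n)$ is a bijection onto the $n$-tuples of polynomials of
degree less than $k$, and
$$
|P(z_l(1+\delta\sigma))-h_l(\sigma)|\le
c\,\delta\Big(\sum_{l'=1}^n\|h_{l'}\|^2\Big)^{1/2},\qquad|\sigma|\le\rho,
$$
where $c$ depends only on $C$, $k$ and $\rho$.
\end{lemma}

\begin{proof}
The coefficient of $\sigma^r$ in $h_l$ is $(\delta z_l)^rP^{(r)}(z_l)/r!$. So
bijectivity is the solvability of the Hermite interpolation problem. The admissible
configurations of nodes form a compact set. Hence
$\|P\|\le c_1\delta^{1-k}(\sum_l\|h_l\|^2)^{1/2}$, with $c_1$ depending only on $C$
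and $k$. The Taylor remainder is at most $c_2\delta^k\|P\|$, with $c_2$ depending
only on $C$, $k$ and $\rho$.
\end{proof}

\begin{theorem}
\label{t2}
Let $\Omega\subset\bZ_p$ be balanced. Suppose that there is $C\ge1$ such that, for
infinitely many $m$, at most $C$ discs of level $m$ are mixed. Then $\Omega$ has a
Riesz basis.
\end{theorem}

\begin{proof}
Let $T=\partial\Omega=\{t_1,\dots,t_b\}$. If $b=0$, then $B_m=\emptyset$ for large
$m$, and the second half of the proof of Corollary~\ref{c2} applies. So let
$b\ge1$, and let $k$ be the constant in~(\ref{1}). We have $k\ge1$, because $t_1$
is a boundary point. Take $s_1,\dots,s_b$ from Lemma~\ref{l4}. Let
$\delta\in(0,1]$ be a small number. It will be specified at the end and depends
only on $C$, $k$ and the $s_j$.

First we choose the frequencies. Take $m'$ so large that the $t_j$ are distinct
modulo $G_{m'}$, relation~(\ref{1}) holds almost everywhere on $G_{m'}$, and
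Lemma~\ref{l4} applies to $H_{m'}$ with $\varepsilon=\delta^2$. Then take $m>m'$
such that $B_m\subset T+G_{m'}$ and at most $C$ discs of level $m$ are mixed. There
is a set $Y\subset G_{m'}$ of $n\le C$ points, distinct modulo $G_m$, such that
$$
B_m\subset X:=T+Y+G_m .
$$
The set $X$ is a disjoint union of the $bn$ discs $t_j+y+G_m$. Up to a null set,
$\Omega\setminus X$ is a union $F$ of $\nu\ge0$ discs of level $m$.

Take a generator of $H_m$ given by Lemma~\ref{l5}. Adding an element of $H_{m'}$ to
it produces another generator, since $m'<m$. This does not change the values of the
character on $Y$, since $Y\subset G_{m'}$. By Lemma~\ref{l4} we thus obtain a
generator $\gamma$ such that the points $z_y=\chi_\gamma(y)$, $y\in Y$, have mutual
distances at least $C^{-2}$ and
\begin{equation}
\label{10}
|\chi_\gamma(t_j)-e^{i\delta s_j}|\le\delta^2,\qquad j=1,\dots,b.
\end{equation}
Applying Lemma~\ref{l4} with $\theta=0$, we find a set $\cA$ of representatives for
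$\Gamma/H_m$ such that
\begin{equation}
\label{11}
|\chi_a(t_j)-1|\le\delta^2,\qquad a\in\cA,\quad j=1,\dots,b.
\end{equation}
Put
$$
\Lambda=\{a+l\gamma:\ a\in\cA,\ 0\le l<\nu+kn\}.
$$
These frequencies are distinct, because $\nu+kn\le\nu+bn\le p^m$. The space $V$
consists of the functions
$$
f=\sum_{a\in\cA}\chi_a\,P_a(\chi_\gamma),\qquad
\deg P_a<\nu+kn,\qquad\|f\|^2=\sum_{a\in\cA}\|P_a\|^2<\infty .
$$
On each disc of level $m$ the characters $\chi_a$, $a\in\cA$, form an orthogonal
basis, with squared norms equal to $p^{-m}$.

Next we eliminate $F$. Let $q$ be the monic polynomial of degree $\nu$ whose roots
are the values of $\chi_\gamma$ on $F$. Division by $q$ gives
$P_a=U_a+qQ_a$ with $\deg U_a<\nu$ and $\deg Q_a<kn$. Accordingly $V$ is a
topological direct sum of two spaces $V_1$ and $V_2$. The functions in $V_2$ vanish
on $F$. The restriction map $V_1\to L^2(F)$ is an isomorphism, because for every
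$a$ it is given by the same invertible Vandermonde matrix.

It is therefore enough to prove that the restriction map
$V_2\to L^2(\Omega\cap X)$ is an isomorphism. On $X$ the function $q(\chi_\gamma)$
takes finitely many values, all of them non-zero. So we may drop this factor and
consider the map
$$
S:\ (Q_a)_{a\in\cA}\longmapsto
\sum_{a\in\cA}\chi_a\,Q_a(\chi_\gamma)\Big|_{\Omega\cap X}.
$$

By Lemma~\ref{l6} with the nodes $z_y$, we can replace the variable $Q_a$ by its
Taylor polynomials $h_{a,y}$, $y\in Y$. This change of variables is the same for
all $a$, so it is an isomorphism of the corresponding $\ell^2$-spaces. We regard
$S$ as an operator on the families $h=(h_{a,y})$ with the norm
$\|h\|^2=p^{-m}\sum_{a,y}\|h_{a,y}\|^2$. For $x\in G_m$ and
$t_j+y+x\in\Omega$ we have
$$
(Sh)(t_j+y+x)=\sum_{a\in\cA}\chi_a(y+x)\,\chi_a(t_j)\,
Q_a\big(z_y\chi_\gamma(t_j)\big).
$$
We compare $S$ with the operator $S_0$ defined by
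$$
(S_0h)(t_j+y+x)=g_y(x,is_j),\qquad
g_y(x,\sigma)=\sum_{a\in\cA}\chi_a(y+x)\,h_{a,y}(\sigma).
$$

The map $h\mapsto(g_y)_{y\in Y}$ is unitary onto the space of $n$-tuples of square
integrable functions on $G_m$ whose values are polynomials in $\sigma$ of degree
less than $k$. By~(\ref{1}), for every $y\in Y$ and almost every $x\in G_m$ exactly
$k$ of the points $t_j+y+x$ belong to $\Omega$. So at each such point $S_0$
evaluates a polynomial of degree less than $k$ at $k$ of the distinct nodes
$is_1,\dots,is_b$. By Lagrange interpolation, $S_0$ is an isomorphism onto
$L^2(\Omega\cap X)$, and $\|S_0^{-1}\|\le c_0$, where $c_0$ depends only on $k$ and
the $s_j$.

By~(\ref{10}), $\chi_\gamma(t_j)=1+\delta\sigma_j$ with
$\sigma_j=is_j+O(\delta)$, the implied constant depending only on $s_j$. Hence
Lemma~\ref{l6} and~(\ref{11}) give
$$
\big|\chi_a(t_j)\,Q_a\big(z_y\chi_\gamma(t_j)\big)-h_{a,y}(is_j)\big|
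\le c_3\,\delta\Big(\sum_{y'\in Y}\|h_{a,y'}\|^2\Big)^{1/2},
$$
where $c_3$ depends only on $C$, $k$ and the $s_j$. Using the orthogonality of the
$\chi_a$ on each of the $bn$ discs of $X$, we obtain
$\|S-S_0\|\le c_3\sqrt{bC}\,\delta$.

The constants $c_0$ and $c_3$ do not depend on $\delta$, $m'$, $m$ or $F$. So we
could have chosen $\delta$ at the outset with $c_0c_3\sqrt{bC}\,\delta<1$. Then $S$
is an isomorphism, and the theorem is proved.
\end{proof}

\section{Sets of finite perimeter}
\label{s5}

We can now answer the question posed in the introduction.

\begin{theorem}
\label{t3}
A bounded set $\Omega\subset\bQ_p$ of positive measure and finite perimeter has a
Riesz basis of characters if and only if it is balanced. In particular, this
criterion holds for all bounded semialgebraic sets of positive measure.
\end{theorem}

\begin{proof}
After a dilation, $\Omega\subset\bZ_p$. Its boundary is finite, so necessity follows
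from Theorem~\ref{t1}. Sufficiency follows from Theorem~\ref{t2}, and the last
assertion from Proposition~\ref{p1}.
\end{proof}

\begin{corollary}
\label{c3}
If a bounded set $\Omega\subset\bQ_p$ with finite boundary has a Riesz basis, then
$p^m|\Omega|$ is an integer for some $m$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t1}, $\Omega$ is balanced. For large $m$ the part of $\Omega$ in
$\partial\Omega+p^m\bZ_p$ has measure $kp^{-m}$, where $k$ is the integer
in~(\ref{1}). The rest of $\Omega$ is a finite union of discs, up to a null set.
\end{proof}

\begin{example}
\label{e1}
Let $n\ge2$, and let $f\in\bQ_p[x]$ have exactly $b\ge1$ roots $t_1,\dots,t_b$ in
$\bZ_p$, all of them simple. Put
$$
\Omega=\{x\in\bZ_p: f(x)\in(\bQ_p^*)^n\}.
$$
For small $y\ne0$, we have $t_j+y\in\Omega$ if and only if
$f'(t_j)\,y\in(\bQ_p^*)^n$. Each coset of $(\bQ_p^*)^n$ meets every neighbourhood
of $0$ in a set of positive measure. Hence $\partial\Omega=\{t_1,\dots,t_b\}$. By
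Theorem~\ref{t3}, $\Omega$ has a Riesz basis if and only if every coset of
$(\bQ_p^*)^n$ in $\bQ_p^*$ contains $f'(t_j)$ for the same number of indices $j$.
Taking $f(x)=x$, we see that the set of $n$-th powers in $\bZ_p$ has no Riesz
basis.
\end{example}

\begin{example}
\label{e2}
Let $\Sigma$ be the set of squares in $p\bZ_p$, and let
$\Omega=\Sigma\cup\big(1+(p\bZ_p\setminus\Sigma)\big)$. The boundary points are $0$
and $1$, and~(\ref{1}) holds with the constant $1$. So $\Omega$ has a Riesz basis,
although neither of its two parts has one. By~\cite{FFLS}, it has no orthogonal
basis of characters, since it does not coincide with a compact open set up to a
null set.
\end{example}

\begin{remark}
\label{r1}
Theorem~\ref{t1} needs only the finiteness of the boundary. The proof of
Theorem~\ref{t2} also uses a bound on the number of mixed discs and the fact that
the groups $H_m$ are cyclic. We do not know whether~(\ref{1}) is sufficient for all
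bounded subsets of $\bQ_p$ with finite boundary, or for sets of finite perimeter in
$\bQ_p^d$ when $d\ge2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAC}
E.~Agora, J.~Antezana and C.~Cabrelli,
{\em Multi-tiling sets, Riesz bases, and sampling near the critical density in LCA
groups}, Adv. Math. {\bf 285} (2015), 454--477.

\bibitem{AES}
S.~Albeverio, S.~Evdokimov and M.~Skopina,
{\em $p$-Adic multiresolution analysis and wavelet frames},
J. Fourier Anal. Appl. {\bf 16} (2010), 693--714.

\bibitem{BK}
L.~Bezuglaya and V.~Katsnelson,
{\em The sampling theorem for functions with limited multi-band spectrum I},
Z. Anal. Anwendungen {\bf 12} (1993), 511--534.

\bibitem{FFLS}
A.~Fan, S.~Fan, L.~Liao and R.~Shi,
{\em Fuglede's conjecture holds in $\bQ_p$},
Math. Ann. {\bf 375} (2019), 315--341.

\bibitem{FMS}
S.~Ferguson, A.~Mayeli and N.~Sothanaphan,
{\em Riesz bases of exponentials and multi-tiling in finite abelian groups},
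arXiv preprint, 2019.

\bibitem{GL}
S.~Grepstad and N.~Lev,
{\em Multi-tiling and Riesz bases}, Adv. Math. {\bf 252} (2014), 1--6.

\bibitem{Ko}
M.~N.~Kolountzakis,
{\em Multiple lattice tiles and Riesz bases of exponentials},
Proc. Amer. Math. Soc. {\bf 143} (2015), 741--747.

\bibitem{KN}
G.~Kozma and S.~Nitzan,
{\em Combining Riesz bases}, Invent. Math. {\bf 199} (2015), 267--285.

\bibitem{KNO}
G.~Kozma, S.~Nitzan and A.~Olevskii,
{\em A set with no Riesz basis of exponentials},
Rev. Mat. Iberoam. {\bf 39} (2023), 2007--2016.

\bibitem{Ma}
A.~Macintyre,
{\em On definable subsets of $p$-adic fields},
J. Symbolic Logic {\bf 41} (1976), 605--610.

\bibitem{Se}
K.~Seip,
{\em A simple construction of exponential bases in $L^2$ of the union of several
intervals}, Proc. Edinburgh Math. Soc. {\bf 38} (1995), 171--177.

\bibitem{VVZ}
V.~S.~Vladimirov, I.~V.~Volovich and E.~I.~Zelenov,
{\em $p$-Adic Analysis and Mathematical Physics}, World Scientific, Singapore, 1994.

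\end{thebibliography}

\end{document}
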